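# The sharp constant in the dimension estimate for $k$-porous sets and measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=\log\frac1{1-2\rho}$. Järvenpää, Järvenpää, Käenmäki and Suomala proved that a bounded, uniformly $k$-porous set in $\mathbb R^n$ with porosity $\rho$ has upper Minkowski dimension at most $n-k+c(n,k)/L$. We show that, as $\rho\to\frac12$, the supremum of the possible dimensions is $n-k+(k\log 2)/L+O(L^{-2})$, even for Assouad dimension. The remainder has exact order $L^{-2}$ when $k\ge2$, and is bounded by a power of $1-2\rho$ when $k=1$. For sets and measures that are $k$-porous at a proportion $p$ of scales, the corresponding supremum is $n-pk+(pk\log2)/L+O(pL^{-2})$, uniformly in $p$.

## 1. Introduction

Balls are closed, and $1\le k\le n$. For $A\subset\mathbb R^n$, let $\operatorname{por}_k(A,x,r)$ be the supremum of those $\rho$ for which there are $z_1,\dots,z_k$ such that the vectors $z_i-x$ are pairwise orthogonal and
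$$B(z_i,\rho r)\subset B(x,r)\setminus A\qquad(1\le i\le k).$$
Call $A$ *uniformly $(k,\rho)$-porous* if, for some $r_*>0$, we have $\operatorname{por}_k(A,x,r)>\rho$ for all $x\in A$ and $0<r<r_*$. Call $A$ *mean $(k,\rho,p)$-porous* if, for every $x\in A$, the set $\{j\in\mathbb N:\operatorname{por}_k(A,x,2^{-j})>\rho\}$ has lower density at least $p$.

For a Radon measure $\mu$ and $\tau>0$, define $\operatorname{por}_k(\mu,x,r,\tau)$ in the same way, now requiring $B(z_i,\rho r)\subset B(x,r)$ and $\mu(B(z_i,\rho r))\le\tau\mu(B(x,r))$. Let $\underline p(x)$ and $\overline p(x)$ be the infima over $\tau>0$ of the lower and upper densities of
$$\{j\in\mathbb N:\operatorname{por}_k(\mu,x,2^{-j},\tau)>\rho\}.$$

Throughout, $0<\rho<\frac12$ and
$$\varepsilon=1-2\rho,\qquad L=\log(1/\varepsilon).$$

### Previous results

Mattila [9] proved that the largest Hausdorff dimension of a $1$-porous set tends to $n-1$ as $\rho\to\frac12$. Salli [11] obtained the bound $n-1+c(n)/L$ for Minkowski and packing dimension. Käenmäki and Suomala [6] introduced $k$-porosity and proved that the corresponding limit is $n-k$. Järvenpää, Järvenpää, Käenmäki and Suomala [4, Theorem 2.5] then proved
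$$\overline{\dim}_{\rm M}A\le n-k+\frac{c(n,k)}L \tag{1.1}$$
for bounded uniformly $(k,\rho)$-porous sets. They noted that products of Cantor sets with a cube show that the order $1/L$ is correct. Their constant comes from covering numbers of spheres and grows with $n$.

Later work extended this form of estimate to mean $1$-porous sets [3], mean $1$-porous measures [2], and $k$-porous measures [5]. The most general version that I know of is due to Sahlsten, Shmerkin and Suomala [10, Theorem 1.3]. It gives, $\mu$-almost everywhere,
$$\overline{\dim}_{\rm loc}(\mu,x)\le n-k\underline p(x)+\frac{c(n)}L,\qquad
\underline{\dim}_{\rm loc}(\mu,x)\le n-k\overline p(x)+\frac{c(n)}L. \tag{1.2}$$

The estimates (1.1) and (1.2) leave the coefficient of $1/L$ undetermined. There is also a gap in the dependence on $p$: the examples in [2] have an excess of order $p/L$, whereas (1.2) allows an excess of order $1/L$. See [12, Theorem 8 and the following discussion], and [7, Theorem 2.3] for a recent statement of the upper bound.

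### New results

Put
$$\Gamma_k=500\,k^6\,4^k,\qquad \Delta_k=\frac{k\log2}{L-\log\Gamma_k}.$$
These quantities do not depend on $n$. We write $\dim_{\rm A}$ for Assouad dimension, which dominates the Hausdorff, packing and upper Minkowski dimensions of a bounded set.

**Theorem 1.** *For each $n$ there are $\varepsilon_0,c>0$ such that the following hold for $1\le k\le n$ and $\varepsilon<\varepsilon_0$.*

*(a) Every bounded uniformly $(k,\rho)$-porous set $A\subset\mathbb R^n$ satisfies*
$$\dim_{\rm A}A\le n-k+\Delta_k.$$

*(b) If $k=1$, then moreover*
$$\dim_{\rm A}A\le n-1+\frac{\log2}L+\varepsilon^c.$$

*(c) There is a compact uniformly $(k,\rho)$-porous set $A\subset\mathbb R^n$ with*
$$\dim_{\rm H}A\ge\begin{cases}n-1+\dfrac{\log 2}{L}-\varepsilon,&k=1,\\[3mm] n-k+\dfrac{k\log2}{L-\log2}-\varepsilon^{1/k},&k\ge2.\end{cases}$$

Let $D_{n,k}(\rho)$ be the supremum of any one of the four dimensions above over bounded uniformly $(k,\rho)$-porous sets. Theorem 1 gives
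$$D_{n,1}(\rho)=n-1+\frac{\log2}L+O(\varepsilon^c)$$
and, for $k\ge2$,
$$\frac{k(\log2)^2+o(1)}{L^2}\le D_{n,k}(\rho)-(n-k)-\frac{k\log2}L\le\frac{k\log2\,\log\Gamma_k+o(1)}{L^2}.$$
Thus the asymptotically optimal constant in (1.1) is $k\log2$ in every ambient dimension. On the line this is classical, and no novelty is claimed for Theorem 1 when $n=1$. By countable decomposition, (a) and (b) also bound the packing dimension when $r_*$ is allowed to depend on $x$.

**Theorem 2.** *Let $\varepsilon<\varepsilon_0(n)$ and $0\le p\le1$.*

*(a) Every mean $(k,\rho,p)$-porous set $A\subset\mathbb R^n$ satisfies*
$$\dim_{\rm p}A\le n-p(k-\Delta_k).$$

*(b) For every Radon measure $\mu$ on $\mathbb R^n$ and $\mu$-almost every $x$,*
$$\overline{\dim}_{\rm loc}(\mu,x)\le n-\underline p(x)(k-\Delta_k),\qquad
\underline{\dim}_{\rm loc}(\mu,x)\le n-\overline p(x)(k-\Delta_k).$$

*(c) There is a compact mean $(k,\rho,p)$-porous set carrying a probability measure whose local dimension, at every point of the set, is at least*
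$$n-p\Big(k-\frac{k\log2}{L+\log4}\Big).$$

So the asymptotically optimal constant in (1.2), at points with a proportion $p$ of porous scales, is $pk\log 2$. The threshold $\varepsilon_0$ depends on $n$, and I do not determine the exact coefficient of $L^{-2}$ for $k\ge2$.

### Method

At a porous point, the directions of the holes span a $k$-plane. Suppose that these planes are all close to one plane $F$. In a thin tube parallel to $F$, well-separated points then determine essentially disjoint orthants of $F$, so there are at most $2^k$ such points. This count can be iterated inside the same tube without losing a constant at each step.

The iteration is interrupted when the plane turns quickly or when porosity stops for a long time. Either event gains a power of $\varepsilon$ in the count, and this gain pays for restarting.

Several ingredients have precedents.

- Lemma 5 is a quantitative form of the classical argument for singular points of convex sets [1].
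- Lemma 6 is the usual packing of holes from the theory of small porosity; compare [8].
- Counting in tubes parallel to a fixed plane occurs in [6, §4].
- Averaging over residue classes of scales occurs in [2, 10], and discarding non-doubling scales occurs in [10].

**Conventions.** The letter $C$ denotes constants depending only on $n$, which may change from line to line. A set is *$r$-separated* if distinct points of it are more than $r$ apart. We put $m=n-k$ and write $\pi_V$ for orthogonal projection onto $V$.

For $k$-dimensional subspaces let $d(N,F)=\|\pi_N-\pi_F\|$. This is the sine of the largest principal angle, and it equals $\max\{\operatorname{dist}(v,F):v\in N,\ |v|=1\}$. Matching principal vectors gives a linear isometry $U:N\to F$ with $|Uv-v|\le2d(N,F)|v|$.

## 2. Frames and parameters

An *$(R,\delta)$-frame* for $E$ at $x\in E$ is an orthonormal tuple $(\theta_1,\dots,\theta_k)$ such that
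$$\theta_i\cdot(y-x)\le\frac{|y-x|^2}R+\delta R\qquad(y\in E,\ 1\le i\le k). \tag{2.1}$$

**Lemma 3.** *Let $x\in E$, $0<\rho<\frac12$ and $\varepsilon=1-2\rho$.*

*(i) If $\operatorname{por}_k(E,x,r)>\rho$, then $E$ has a $\big((1-\varepsilon)r,\ \varepsilon/(1-\varepsilon^2)\big)$-frame at $x$.*

*(ii) If $E$ has a $((1+\varepsilon)r,\delta)$-frame at $x$ with $\delta<\varepsilon/(1+\varepsilon)^2$, then $\operatorname{por}_k(E,x,r)>\rho$.*

*Proof.* (i) Write the centres of the holes as $x+a_i\theta_i$, with the $\theta_i$ orthonormal and $\rho r<a_i\le(1-\rho)r$. For $w\in E-x$ we have $|w-a_i\theta_i|>\rho r$. Hence
$$\theta_i\cdot w\le\frac{|w|^2}{2a_i}+\frac{a_i^2-\rho^2r^2}{2a_i}\le\frac{|w|^2}{(1-\varepsilon)r}+\frac{\varepsilon r}{1+\varepsilon}.$$

(ii) Put $R=(1+\varepsilon)r$ and $z_i=x+R\theta_i/2$, so that $|z_i-x|=(1-\rho)r$. By (2.1),
$$\operatorname{dist}(z_i,E)^2\ge R^2(\tfrac14-\delta)>\rho^2r^2.$$
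Moving each $z_i$ slightly towards $x$ gives holes of radius greater than $\rho r$ inside $B(x,r)$. ∎

We now fix the parameters for Sections 3–5. A constant $c_0=c_0(n)\in(0,\frac18]$ will be chosen at the end of Section 4. **The constants $C$ do not depend on $c_0$.** We always take $\varepsilon$ sufficiently small in terms of $n$ and $c_0$. Put
$$\varepsilon'=\varepsilon+2\varepsilon^2,\qquad \delta=\frac{\varepsilon'}{1-\varepsilon'^2}=\varepsilon+O(\varepsilon^2),$$
$$M=\lceil\delta^{-c_0}\rceil,\qquad \eta=\frac1M,\qquad \gamma=\frac1{2M^2},\qquad \sigma=M^{-1/2}.$$
We treat two choices of $\Lambda$ and $\lambda$ simultaneously.

- **Choice I** (any $k$): $\Lambda=10k^32^k$, and $\lambda$ is the integer power of $2$ in $[2\Lambda^2\delta,4\Lambda^2\delta)$.
- **Choice II** ($k=1$): $\Lambda=(1-4\eta)^{-1}$ and $\lambda=\Lambda^2\delta$.

In both cases let
$$\ell=\lfloor\log_2(1/\lambda)\rfloor,\qquad b=\lambda^{-1/\ell}\in[2,4],\qquad h=\lfloor\ell/2\rfloor,\qquad q=b^{-h},$$
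$$\alpha=\frac{k\log2}{\log(1/\lambda)},\qquad \beta=k-\alpha-\sigma .$$
Thus $b^{\alpha\ell}=2^k$, and $b=2$ in Choice I. For small $\varepsilon$,
$$\Lambda\delta\le\lambda\le q^2\le C\delta,\qquad \tfrac12\le\beta\le k,\qquad (2^kh)^2\le M,\qquad M^2\lambda^\beta\le1. \tag{2.2}$$

Let $r_j=(1-\varepsilon')\Lambda^{-1}b^{-j}$ for $j\in\mathbb Z$. For $x\in E\subset\mathbb R^n$ define
$$S_E(x)=\{j\in\mathbb Z:\operatorname{por}_k(E,x,b^{-j})>\rho-\varepsilon^2\}.$$
By Lemma 3(i), applied with $\rho-\varepsilon^2$, the set $E$ has a $(\Lambda r_j,\delta)$-frame at $x$ for each $j\in S_E(x)$. Fix one such frame, and call its span $N_j(x)$.

All our upper bounds follow from the next proposition. Intervals of indices are always intervals of integers, and $|I|$ denotes cardinality.

**Main Proposition.** *Let $E\subset\mathbb R^n$ and $I=[a,a')$. If $P\subset E$ is $r_{a'}$-separated and $\operatorname{diam}P\le r_a$, then*
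$$\sum_{x\in P}b^{\beta|S_E(x)\cap I|}\le K\,b^{n|I|},\qquad\text{where }K=q^{-k-1}.$$

## 3. Three geometric lemmas

The first lemma is the source of the constant $k\log2$.

**Lemma 4.** *Let $F$ be a $k$-dimensional subspace, $r>0$ and $s\ge\lambda r$. Let $X\subset\mathbb R^n$ satisfy*
$$\operatorname{diam}X\le r,\qquad \operatorname{diam}\pi_{F^\perp}X\le\eta s.$$
*Suppose that at each of its points $X$ has a $(\Lambda r,\delta)$-frame whose span is within $\eta$ of $F$. Then $X$ can be partitioned into at most $2^k$ sets of diameter at most $s$.*

*Proof.* For $x\in X$ choose an orthonormal basis $e_1(x),\dots,e_k(x)$ of $F$ whose vectors are within $2\eta$ of the respective frame vectors at $x$. The convex function $t\mapsto t/(\Lambda r)+\delta\Lambda r/t$ takes the value
$$\kappa=\Lambda^{-1}+\Lambda\delta$$
at both $t=\Lambda^2\delta r$ and $t=r$. So (2.1) gives
$$e_i(x)\cdot\frac{y-x}{|y-x|}\le\kappa+2\eta\qquad\text{if }x,y\in X,\ |y-x|\ge\Lambda^2\delta r. \tag{3.1}$$

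*Choice II.* Partition $X$ according to the two possible values of $e_1(x)$. Suppose that $x,y$ lie in the same class and $|y-x|>s$, and put $u=(y-x)/|y-x|$. Applying (3.1) at $x$ and at $y$ gives $|\pi_Fu|\le\kappa+2\eta$. Also $|\pi_{F^\perp}u|\le\eta$. Therefore
$$1\le\kappa+3\eta=1-\eta+\Lambda\delta,$$
which is false for small $\varepsilon$.

*Choice I.* Let $Y$ be a maximal $(s/2)$-separated subset of $X$. It suffices to show that $|Y|\le2^k$. Put $t=5k/\Lambda=k^{-2}2^{-k-1}$, and define
$$O_x=\{v\in F:\ |v|\le1,\ v\cdot e_i(x)\ge t\text{ for all }i\}\qquad(x\in Y).$$

We claim that these sets are pairwise disjoint. Let $x\ne y$ be points of $Y$, and put $u=(y-x)/|y-x|$ and $u_i=u\cdot e_i(x)$. Since $s/2\ge\Lambda^2\delta r$, inequality (3.1) gives $u_i\le2/\Lambda$ for small $\varepsilon$. Hence
$$\sum_i u_i^+\le 2k/\Lambda\le\tfrac1{10}.$$
Since $|\pi_{F^\perp}u|\le2\eta$, we have $\sum_i|u_i|\ge1-2\eta$, and so $\sum_i u_i^-\ge\frac12$. For $v\in O_x$ it follows that
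$$u\cdot v\le\sum_i u_i^+-t\sum_i u_i^-\le\frac{2k}\Lambda-\frac t2<0.$$
Interchanging $x$ and $y$ shows that $u\cdot v>0$ for $v\in O_y$. This proves the claim.

The set $O_x$ contains the translate by $t\sum_ie_i(x)$ of an orthant of the ball of radius $1-kt$. So the fraction of the unit ball of $F$ that it occupies is at least
$$2^{-k}(1-kt)^k\ge2^{-k}(1-2^{-k-1})>\frac1{2^k+1}.$$
Hence $|Y|\le2^k$. ∎

The next lemma loses constants, but it allows non-orthogonal directions.

**Lemma 5.** *Let $1\le l\le n$ and $0<\omega\le1$. Let $P$ be $q$-separated with $\operatorname{diam}P\le1$. Suppose that for each $x\in P$ there are unit vectors $v_1(x),\dots,v_l(x)$, spanning an $l$-dimensional space $V(x)$, such that*
$$\max_i|v_i(x)\cdot z|\ge\omega|z|\quad(z\in V(x)),$$
$$v_i(x)\cdot(y-x)\le|y-x|^2+q\quad(y\in P,\ 1\le i\le l).$$
*Then $|P|\le C\omega^{-C}q^{\,l-n}$.*

*Proof.* Partition $P$ into at most $C\omega^{-C}$ classes, in each of which $|x-y|\le\omega/4$ and $|v_i(x)-v_i(y)|\le\omega/4$ for all $i$. Fix a class and a point $x_0$ in it, and put $V=V(x_0)$.

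For $x,y$ in the class, the hypotheses at $x$ and at $y$ give
$$|v_i(x_0)\cdot(y-x)|\le\tfrac\omega2|y-x|+q.$$
Thus $|\pi_V(y-x)|\le\frac12|y-x|+q/\omega$, and consequently
$$|y-x|\le2|\pi_{V^\perp}(y-x)|+2q/\omega.$$
Cover the projection of the class onto $V^\perp$ by $Cq^{l-n}$ sets of diameter at most $q$. The part of the class above each of these sets has diameter at most $4q/\omega$, so it contains at most $C\omega^{-n}$ points. ∎

**Lemma 6.** *Let $G\subset E$ with $\operatorname{diam}G\le r_a$. Let $n_j$ be the largest cardinality of an $r_j$-separated subset of $\{x\in G:j\in S_E(x)\}$. Then*
$$\sum_{j\ge a}b^{-n(j-a)}n_j\le C.$$

*Proof.* Let $H_j=\{z:r_j/6\le\operatorname{dist}(z,G)\le r_j\}$. Suppose that $x\in G$ and $j\in S_E(x)$. Let $\theta$ be a vector of the corresponding frame, and put $z=x+r_j\theta/2$. By (2.1) and $\Lambda\ge1$,
$$|y-z|^2\ge(\tfrac14-\Lambda\delta)r_j^2\ge r_j^2/9\qquad(y\in G).$$
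Hence $B(z,r_j/6)\subset H_j\cap B(x,r_j)$.

As $x$ ranges over an $r_j$-separated set, these balls have overlap at most $C$. So $n_jr_j^n\le C\mathcal L^n(H_j)$. Each point belongs to at most three of the sets $H_j$, and for $j\ge a$ these sets all lie in one ball of radius $2r_a$. Summing over $j$ proves the lemma. ∎

## 4. Proof of the Main Proposition

Fix $E$ and write $S=S_E$. For $G\subset E$ and $I=[a,a')$, where $a\le a'$, put
$$W_I(G)=\sup_P\ b^{-n|I|}\sum_{x\in P}b^{\beta|S(x)\cap I|}.$$
The supremum is over $r_{a'}$-separated sets $P\subset G$ with $\operatorname{diam}P\le r_a$. The quantity $W_I(G)$ is monotone and subadditive in $G$. Since $|P|\le Cb^{n|I|}$, we have
$$W_I(G)\le Cb^{k|I|}. \tag{4.1}$$
For the same reason, $W_I(G)\le C$ if $S(x)\cap I=\emptyset$ for all $x\in G$.

For adjacent intervals $I=[a,a')$ and $I'=[a',a'')$,
$$W_{I\cup I'}(G)\le C\,W_I(G)\,W_{I'}(G). \tag{4.2}$$
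To see this, let $P$ be admissible for $I\cup I'$, and take a grid of cubes of diameter $r_{a'}$. In each cube $Q$ meeting $P$, choose $x_Q\in P\cap Q$ maximizing $|S(x)\cap I|$. The points of $P\cap Q$ contribute at most
$$b^{\beta|S(x_Q)\cap I|}\,b^{n|I'|}\,W_{I'}(G)$$
to the sum. The points $x_Q$ split into at most $C$ sets that are $r_{a'}$-separated. Summing over these sets gives (4.2).

**Definition.** An index $j\in S(x)$ is a *break* for $x$ if at least one of the following holds.

- **(B1)** $S(x)\cap(j,j+h)=\emptyset$.
- **(B2)** There is $j'\in S(x)\cap(j-h,j)$ with $d(N_{j'}(x),N_j(x))>\gamma$.

### A break gains a factor $q$

**Lemma 7.** *If $j$ is a break for every $x\in G$, then $W_{[j,j+h)}(G)\le CM^Cq$.*

*Proof.* Rescale so that $r_j=1$ and $r_{j+h}=q$. A frame with index in $(j-h,j]$ has $1\le R\le\Lambda/q$. By (2.1) and (2.2), each of its vectors $\theta$ satisfies
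$$\theta\cdot(y-x)\le|y-x|^2+q\qquad(y\in E).$$
Let $P\subset G$ be admissible. By subadditivity we may treat the two kinds of break separately.

Suppose that (B1) holds throughout $P$. Lemma 5, with $l=k$ and $\omega=k^{-1/2}$, gives $|P|\le Cq^{-m}$. Each point has weight $b^\beta\le C$. So the normalized sum is at most $Cq^{n-m}\le Cq$.

Suppose that (B2) holds throughout $P$, which is possible only if $k<n$. Fix $x\in P$, let $v_1,\dots,v_k$ be its frame with index $j$, and put $N=N_j(x)$. Some vector $v_{k+1}$ of the frame with index $j'$ is at distance more than $\gamma/\sqrt k$ from $N$. Write $v_{k+1}=w+te$, where $w\in N$, $e$ is a unit vector orthogonal to $N$, and $t>\gamma/\sqrt k$.

If $z\in N+\mathbb Re$ and $H=\max_{i\le k+1}|v_i\cdot z|$, then
$$|\pi_Nz|\le\sqrt k\,H,\qquad t|z\cdot e|\le(1+\sqrt k)H.$$
Hence $|z|\le3kH/\gamma$. Lemma 5, with $l=k+1$ and $\omega=\gamma/(3k)$, gives $|P|\le CM^Cq^{1-m}$. Each weight is at most $q^{-k}$. So the normalized sum is at most $CM^Cq^{n-k+1-m}=CM^Cq$. ∎

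### Intervals without breaks

**Lemma 8.** *Let $J=[i,i')$. Suppose that every $x\in G$ has $i\in S(x)$ and has no break in $J$. Then*
$$W_J(G)\le CM^Cb^{-\sigma|J|/2}.$$

*Proof.* We may assume that $J$ is nonempty. It suffices to prove
$$W_I(G)\le CM^Cb^{-\sigma|I|}\qquad\text{for }I=[a,a')\subset J,\quad 1\le|I|\le M. \tag{4.3}$$
Indeed, cutting $J$ into at most $1+|J|/M$ such intervals and using (4.2) gives
$$W_J(G)\le(CM^C)^{1+|J|/M}b^{-\sigma|J|}.$$
Since $\sigma=M^{-1/2}$, we have $(CM^C)^{1/M}\le b^{\sigma/2}$ for large $M$.

**Step 1: reduction to a tube.** For $x\in G$ and $j\in I$, let $j^*=j^*(x)$ be the largest element of $S(x)\cap[i,j]$. Since (B1) never occurs in $J$, we have $j-h<j^*\le j$, and consecutive elements of $S(x)\cap J$ differ by less than $h$. Since (B2) never occurs in $J$, the plane $N_{j^*}(x)$ moves by at most $\gamma$ when $j$ increases by one. Over all of $I$ it therefore moves by at most $M\gamma=\eta/2$.

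The Grassmannian has an $(\eta/2)$-net with at most $CM^C$ elements. By subadditivity, we may thus assume that there is one plane $F$ with
$$d(N_{j^*}(x),F)\le\eta\qquad(x\in G,\ j\in I).$$

Let $P\subset G$ be admissible for $I$. Partition $P$ into at most $C(Mb^{|I|})^m$ sets $T$ with $\operatorname{diam}\pi_{F^\perp}T\le\eta r_{a'}$. We will show that each of them satisfies
$$\sum_{x\in T}b^{-\beta|I\setminus S(x)|}\le3M^2b^{\alpha|I|}. \tag{4.4}$$
Multiplying by $b^{(\beta-n)|I|}$ and summing over $T$ then gives (4.3), because $m+\alpha+\beta-n=-\sigma$.

**Step 2: two splitting rules.** Let $X\subset T$ with $\operatorname{diam}X\le r_j$, where $a\le j\le a'$.

- **(R1)** If $j+\ell\le a'$ and $j\in S(x)$ for all $x\in X$, then $X$ splits into at most $2^k$ sets of diameter at most $r_{j+\ell}$.
- **(R2)** If $j\le j'\le\min(j+\ell,a')$, then $X$ splits into at most $M$ sets of diameter at most $r_{j'}$.

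Rule (R1) is Lemma 4 with $r=r_j$ and $s=r_{j+\ell}$.

For (R2), the case $j'=j$ is trivial. Suppose next that $j<j'\le j+\ell-h$. Group the points of $X$ according to the at most $h$ values of $j^*(x)$. Lemma 4 applies to each group with $r=r_{j^*}$ and $s=r_{j'}$, since $j'\le j^*+\ell$. This gives at most $2^kh$ pieces. As $2(\ell-h)\ge\ell$, two such steps suffice in general, and $(2^kh)^2\le M$.

**Step 3: iteration along a residue class.** For $0\le u<\ell$, put
$$I_u=\{j\in I:\ j\equiv a+u\ (\mathrm{mod}\ \ell),\ j+\ell\le a'\},\qquad w_u(x)=\lambda^{\beta|I_u\setminus S(x)|}.$$
We claim that
$$\sum_{x\in T}w_u(x)\le M^2(2^k+M\lambda^\beta)^{|I_u|}. \tag{4.5}$$

If $I_u$ is empty, then $|I|<2\ell$, and two applications of (R2) give $|T|\le M^2$.

Otherwise, first use (R2) to split $T$ into at most $M$ pieces of diameter at most $r_{a+u}$. Then run through $j\in I_u$ in increasing order, splitting each current piece as follows. Its points with $j\in S(x)$ are split by (R1) into at most $2^k$ pieces, each of which receives the factor $1$. Its other points are split by (R2) into at most $M$ pieces, each of which receives the factor $\lambda^\beta$. All the new pieces have diameter at most $r_{j+\ell}$, and their factors sum to at most $2^k+M\lambda^\beta$.

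The product of the factors of the successive pieces containing $x$ is $w_u(x)$. After the last step, fewer than $\ell$ indices remain. Since $T$ is $r_{a'}$-separated, (R2) shows that each final piece has at most $M$ points. This proves (4.5).

Now $M\lambda^\beta\le1/M$ and $|I_u|\le|I|/\ell\le M$. So the right side of (4.5) is at most
$$3M^22^{k|I|/\ell}=3M^2b^{\alpha|I|}.$$

**Step 4: averaging.** The sets $I_u$ are disjoint subsets of $I$, and $\lambda^{1/\ell}=b^{-1}$. By the arithmetic–geometric mean inequality,
$$b^{-\beta|I\setminus S(x)|}\le\prod_{u=0}^{\ell-1}w_u(x)^{1/\ell}\le\frac1\ell\sum_{u=0}^{\ell-1}w_u(x).$$
Summing over $x\in T$ gives (4.4). ∎

### Completion of the proof

Fix a positive integer $Z$, and put $W^*=\sup_{|I|\le Z}W_I(E)$. This is finite by (4.1). Let $I=[a,a')$ with $|I|\le Z$, and let $G\subset E$ with $\operatorname{diam}G\le r_a$.

The points with $S(x)\cap I=\emptyset$ contribute at most $C$ to $W_I(G)$. Partition the remaining points into sets $G_{ij}$ with $a\le i\le j\le a'$. Here $i$ is the first element of $S(x)\cap I$, and $j$ is the first break for $x$ in $I$, or $j=a'$ if there is none.

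With $n_i$ as in Lemma 6, the definition of $W$ and Lemma 8 give
$$W_{[a,i)}(G_{ij})\le b^{-n(i-a)}n_i,\qquad W_{[i,j)}(G_{ij})\le CM^Cb^{-\sigma(j-i)/2}.$$
We also have
$$W_{[j,a')}(G_{ij})\le CM^C(qW^*+q^{-k}).$$
If $j+h\le a'$, this follows from Lemma 7 and (4.2). Otherwise it follows from (4.1).

Multiply these three estimates using (4.2). Then sum over $j$, using $\sum_{t\ge0}b^{-\sigma t/2}\le CM$, and over $i$, using Lemma 6. Taking the supremum over $G$ and $I$ yields
$$W^*\le C_1M^{C_1}(qW^*+q^{-k}),$$
where $C_1\ge1$ depends only on $n$.

Now fix $c_0=1/(8C_1)$. Since $q\le C\delta^{1/2}$ and $M\le2\delta^{-c_0}$, we have $C_1M^{C_1}q\le\frac12$ for small $\varepsilon$. Therefore
$$W^*\le2C_1M^{C_1}q^{-k}\le q^{-k-1}.$$
This bound does not depend on $Z$, so the Main Proposition follows. ∎

## 5. The upper bounds

In Choice I we have $\lambda<400k^64^k\delta\le\frac9{10}\Gamma_k\varepsilon$. Hence $\Delta_k-\alpha$ is at least a positive constant times $L^{-2}$. As $\sigma\le\delta^{c_0/2}$, for small $\varepsilon$ we obtain
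$$\beta\ge k-\Delta_k\qquad\text{(Choice I)}. \tag{5.1}$$
In Choice II we have $\log(1/\lambda)=L+O(\eta)$. So, for small $\varepsilon$,
$$\beta\ge1-\frac{\log2}L-\varepsilon^{c_0/3}\qquad\text{(Choice II)}. \tag{5.2}$$

### Proof of Theorem 1(a) and (b)

Recall that $\dim_{\rm A}A$ is the infimum of those $s$ for which every $r$-separated subset of $A$ of diameter at most $R$ has $O((R/r)^s)$ points, uniformly in $0<r<R$.

If $A$ is uniformly $(k,\rho)$-porous, there is $j_0$ such that $S_A(x)\supset[j_0,\infty)$ for all $x\in A$. For $j_0\le a\le a'$, the Main Proposition gives
$$|P|\le K(r_a/r_{a'})^{n-\beta}$$
for every $r_{a'}$-separated $P\subset A$ of diameter at most $r_a$. Since $A$ is bounded, larger scales cost only a constant factor. Thus $\dim_{\rm A}A\le n-\beta$. Now apply (5.1) and (5.2). ∎

### Proof of Theorem 2(a) and (b)

We use Choice I, so $b=2$. By (5.1), it suffices to prove the bounds with $\beta$ in place of $k-\Delta_k$.

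**Weights on cubes.** Fix an integer $J\ge1$ and sets $E_0,E_1,\ldots\subset\mathbb R^n$, to be specified below. Put $I_i=[iJ,(i+1)J)$ and
$$g_i(x)=\begin{cases}|S_{E_i}(x)\cap I_i|,&x\in E_i,\\0,&x\notin E_i.\end{cases}$$
Let $\mathcal Q_i$ be the partition of $\mathbb R^n$ into half-open dyadic cubes with diameter in $(r_{iJ}/2,r_{iJ}]$. Write $Q_i(x)$ for the cube containing $x$.

For $Q\in\mathcal Q_{i+1}$ let $g(Q)=\max_Qg_i$. For every $Q'\in\mathcal Q_i$,
$$\sum_{Q\in\mathcal Q_{i+1},\,Q\subset Q'}2^{\beta g(Q)}\le K'2^{nJ},\qquad\text{where }K'=CK. \tag{5.3}$$
Indeed, the cubes missing $E_i$ contribute at most $2^{nJ}$. In each other cube choose a point of $E_i$ maximizing $g_i$. Split these points into at most $C$ sets that are $r_{(i+1)J}$-separated, and apply the Main Proposition. Note that $K'$ depends neither on $J$ nor on the sets $E_i$.

Define $\nu=1$ on $\mathcal Q_0$. For a cube $Q$ with parent $Q'$, put $\nu(Q)=\nu(Q')2^{\beta g(Q)}/(K'2^{nJ})$. By (5.3), for every $Q_0\in\mathcal Q_0$,
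$$\sum_{Q\in\mathcal Q_i,\,Q\subset Q_0}\nu(Q)\le1. \tag{5.4}$$
Also, for every $x$ and $i\ge1$,
$$\frac{-\log_2\nu(Q_i(x))}{iJ}\le n+\frac{\log_2K'}J-\frac\beta{iJ}\sum_{l<i}g_l(x). \tag{5.5}$$

**Sets.** Take $E_i=A$ for all $i$, and let $s>n-\beta p+J^{-1}\log_2K'$. By (5.5), each $x\in A$ satisfies $\nu(Q_i(x))\ge2^{-siJ}$ for all large $i$.

Fix $Q_0$ and $i_0$, and consider the points of $A\cap Q_0$ for which this holds for all $i\ge i_0$. By (5.4), they meet at most $2^{siJ}$ cubes of $\mathcal Q_i$ for each $i\ge i_0$. So they form a set of upper Minkowski dimension at most $s$. Countably many such sets cover $A$, whence $\dim_{\rm p}A\le s$. Letting $J\to\infty$ proves (a).

**Measures.** Take $J$ with $2^{-J}\le\varepsilon^2$, and let $0<\tau<1$. Put
$$u_i(x)=\mu(B(x,2^{-iJ})),\qquad E_i=\{x:u_{i+2}(x)>\tau u_{i-1}(x)\},$$
$$S_\tau(x)=\{j:\operatorname{por}_k(\mu,x,2^{-j},\tau)>\rho\}.$$
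We claim that
$$S_\tau(x)\cap I_i\subset S_{E_i}(x)\qquad(x\in E_i). \tag{5.6}$$

Let $j\in S_\tau(x)\cap I_i$. There are $k$ holes for $\mu$ in orthogonal directions, of a common radius $\rho_12^{-j}$ with $\rho_1>\rho$. Let $B(z,\rho_12^{-j})$ be one of them. If $y\in B(z,(\rho_1-\varepsilon^2)2^{-j})$, then
$$u_{i+2}(y)\le\mu(B(z,\rho_12^{-j}))\le\tau\mu(B(x,2^{-j}))\le\tau u_{i-1}(y).$$
So the smaller balls miss $E_i$, which proves (5.6).

Let $e_i(x)$ be the number of $l\in[0,i)$ with $x\notin E_l$. For $x\in\operatorname{spt}\mu$,
$$\Big(\frac{u_{i+1}(x)}{u_{-1}(x)}\Big)^3\le\prod_{l=0}^{i-1}\frac{u_{l+2}(x)}{u_{l-1}(x)}\le\tau^{e_i(x)}.$$
Every Radon measure on $\mathbb R^n$ has upper local dimension at most $n$ almost everywhere. Hence, for $\mu$-almost every $x$,
$$\limsup_{i\to\infty}\frac{e_i(x)}i\le\frac{3nJ}{\log_2(1/\tau)}. \tag{5.7}$$

By (5.4), the cubes $Q\in\mathcal Q_i$ inside a fixed $Q_0$ that satisfy $\mu(Q)<i^{-2}\nu(Q)$ have total measure at most $i^{-2}$. By the Borel–Cantelli lemma, for almost every $x$ and all large $i$,
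$$u_i(x)\ge\mu(Q_i(x))\ge i^{-2}\nu(Q_i(x)).$$
By (5.6), $\sum_{l<i}g_l(x)\ge|S_\tau(x)\cap[0,iJ)|-Je_i(x)$. Together with (5.5) and (5.7), this gives, almost everywhere as $i\to\infty$,
$$\frac{-\log_2u_i(x)}{iJ}\le n-\beta\,\frac{|S_\tau(x)\cap[0,iJ)|}{iJ}+\frac{\log_2K'}J+\frac{3nkJ}{\log_2(1/\tau)}+o(1).$$
Local dimensions and densities can be computed along multiples of $J$. Take upper and lower limits in $i$. Then let $\tau\to0$ along a sequence, and finally let $J\to\infty$. This proves (b). ∎

## 6. Examples

In this section $\lambda$ denotes a new small parameter, and $g=1-2\lambda$. Products of Cantor sets are the standard examples [4, 11]. For $k\ge2$ we stagger the scales of the factors and rotate the holes. This allows a contraction ratio close to $2\varepsilon$, which produces the positive term of order $L^{-2}$.

### Proof of Theorem 1(c)

Let $\mathcal C\subset[0,1]$ be the Cantor set generated by $x\mapsto\lambda x$ and $x\mapsto\lambda x+1-\lambda$. Fix $x\in\mathcal C$, and let $U_j$ be the construction interval of length $\lambda^j$ containing $x$. Put $s_j=-1$ if $U_j$ is the left child of $U_{j-1}$, and $s_j=1$ otherwise.

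The endpoint of $U_j$ in direction $s_j$ is also an endpoint of $U_{j-1}$. Beyond it there is a gap of length at least $g\lambda^{j-2}$. So each $w\in\mathcal C-x$ satisfies $s_jw\le\lambda^j$ or $s_jw\ge g\lambda^{j-2}$. In either case,
$$s_jw\le\frac{w^2}{g\lambda^{j-2}}+\lambda^j. \tag{6.1}$$

Write a given small $R>0$ as $R=tg\lambda^{j-1}$ with $1\le t<1/\lambda$. Applying (6.1) with $j$ and with $j+1$ gives
$$s_jw\le\frac{w^2}R+\frac\lambda{gt}R,\qquad s_{j+1}w\le\frac{tw^2}R+\frac{\lambda^2}gR. \tag{6.2}$$
If $s_{j+1}=s_j$, then $x$ is within $\lambda^{j+1}$ of the endpoint used in (6.1). In that case,
$$s_jw\le\frac{w^2}R+\frac{\lambda^2}gR. \tag{6.3}$$
Inequalities (6.2) and (6.3) are unchanged when $\mathcal C$ and $R$ are scaled by the same factor.

Let
$$A=\prod_{i=1}^k(\lambda^{i/k}\mathcal C)\times[0,1]^{n-k}.$$
This is a product of Ahlfors regular sets, so
$$\dim_{\rm H}A=n-k+\frac{k\log2}{\log(1/\lambda)}. \tag{6.4}$$

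**The case $k=1$.** By (6.2), $A$ has an $(R,\lambda/g)$-frame at every point, for all small $R$. Take $\lambda=\varepsilon(1-5\varepsilon)$. Then $\lambda/g<\varepsilon/(1+\varepsilon)^2$, so $A$ is uniformly $(1,\rho)$-porous by Lemma 3(ii). Since $\log(1/\lambda)=L+O(\varepsilon)$, formula (6.4) gives the stated bound.

**The case $k\ge2$.** Fix $x\in A$ and a small $R$. Each Cantor factor has its own value $t_i\in[1,1/\lambda)$ of $t$. The numbers $\log t_i/\log(1/\lambda)$ are distinct and differ by multiples of $1/k$. After relabelling the coordinates, we may therefore assume that $t_i\ge\lambda^{-1/k}$ for $i\ge2$.

Let $f_i$ be the $i$th coordinate vector multiplied by the sign $s_j$ belonging to that factor. Put $\zeta=\lambda^{1+1/k}/g$. By (6.2),
$$f_i\cdot w\le\frac{w_i^2}R+\zeta R\qquad(w\in A-x,\ 2\le i\le k).$$
If $s_{j+1}=s_j$ in the first factor, then (6.3) gives the same inequality for $i=1$. Thus $(f_1,\dots,f_k)$ is an $(R,\zeta)$-frame.

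Otherwise $s_{j+1}=-s_j$ in the first factor. Put $t=t_1$ and $v=\sqrt{1-t^{-2}}$, and replace $f_1,f_2$ by the orthonormal pair
$$\theta_1=-t^{-1}f_1+vf_2,\qquad\theta_2=vf_1+t^{-1}f_2.$$
Use the second inequality of (6.2) for $\theta_1$ and the first for $\theta_2$. For $w\in A-x$ we get
$$\theta_1\cdot w\le\frac{|w|^2}R+2\zeta R,\qquad
\theta_2\cdot w\le\frac{|w|^2}R+\Big(\frac vt\cdot\frac\lambda g+\zeta\Big)R.$$
Since $v/t\le\frac12$, in both cases $A$ has an $(R,\delta')$-frame at $x$ with
$$\delta'=\frac\lambda{2g}\,(1+4\lambda^{1/k}).$$

Take $\lambda=2\varepsilon(1-10\varepsilon^{1/k})$. For small $\varepsilon$,
$$\delta'\le\varepsilon\,\frac{1-4\varepsilon^{1/k}}{1-4\varepsilon}<\frac\varepsilon{(1+\varepsilon)^2}.$$
By Lemma 3(ii), $A$ is uniformly $(k,\rho)$-porous. Since $\log(1/\lambda)=L-\log2+O(\varepsilon^{1/k})$, formula (6.4) gives the stated bound. ∎

### Proof of Theorem 2(c)

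We alternate Cantor scales and full scales, as in [2, §3]. Choose an integer $\ell$ such that $\lambda=2^{-\ell}\in(\varepsilon/4,\varepsilon/2]$. Let
$$T=\mathbb N\cap\bigcup_{i\ge1}\big[i^2,\ i^2+p(2i+1)\big),\qquad T_0=\{j\in T:j-1\notin T\}.$$
Then $T$ has density $p$, and $T_0$ has density $0$. Let $\mathcal C_T$ consist of the sums $\sum_{j\ge1}d_j\lambda^j$, where
$$d_j\in\begin{cases}\{0\},&j\in T_0,\\ \{0,2^\ell-1\},&j\in T\setminus T_0,\\ \{0,1,\dots,2^\ell-1\},&j\notin T.\end{cases}$$

By induction along each run of consecutive elements of $T$, distinct construction intervals of level $j\in T$ are at distance at least $g\lambda^{j-1}$. So (6.1) holds for $\mathcal C_T$ whenever $j\in T\setminus T_0$.

It follows that $A=\mathcal C_T^k\times[0,1]^{n-k}$ has an $(R,\lambda/g)$-frame of signed coordinate vectors at every point, whenever
$$g\lambda^{j-1}\le R<g\lambda^{j-2}\quad\text{for some }j\in T\setminus T_0.$$
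Each of these ranges contains exactly $\ell$ numbers of the form $(1+\varepsilon)2^{-i}$. As $\lambda/g<\varepsilon/(1+\varepsilon)^2$ for small $\varepsilon$, Lemma 3(ii) shows that $A$ is mean $(k,\rho,p)$-porous.

Choose the digits independently and uniformly. The resulting measure on $\mathcal C_T$ gives each interval of level $j$ the same mass, namely $\lambda^{j(1-p+p/\ell+o(1))}$. The product of $k$ copies of this measure with Lebesgue measure on $[0,1]^{n-k}$ therefore has local dimension
$$n-pk+\frac{pk}\ell\ \ge\ n-p\Big(k-\frac{k\log2}{L+\log4}\Big)$$
at every point of $A$. ∎
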